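\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\ks}[1]{s^{(k)}_{#1}}
\newcommand{\len}{\operatorname{len}}

\title{A short proof of the expansion of $k$-Schur functions for maximal rectangles in the affine nilCoxeter algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the four formulas of Berg, Bergeron, Thomas and Zabrocki for a $k$-Schur function indexed by a maximal rectangle. It uses only the definition of $k$-Schur functions and inversions of affine permutations. The rectangle factorization theorem of Lapointe and Morse, on which the original proof rests, is obtained as a consequence.
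\end{abstract}

\section{Introduction and Prerequisites}

The $k$-Schur functions $\ks\lambda$ originate in the work of Lapointe, Lascoux and Morse on Macdonald polynomials \cite{LLM}. Lam \cite{Lam0} realized them as a basis of a commutative subalgebra $\B$ of the affine nilCoxeter algebra $\A$, and showed that their coefficients in the standard basis of $\A$ give the $k$-Littlewood--Richardson coefficients. For a maximal rectangle $R=(c^r)$, where $c+r=k+1$, Berg, Bergeron, Thomas and Zabrocki \cite[Theorem 4.12]{BBTZ} proved that $\ks R$ is a sum of $\binom{k+1}{c}$ standard basis elements, which they described in four ways.

We know of two proofs in the literature. The one in \cite{BBTZ} starts from the theorem $\ks R\ks\lambda=\ks{R\cup\lambda}$ of Lapointe and Morse \cite{LM2}, and uses alcove walks to determine how the proposed sum acts on every $(k+1)$-core. The other specializes a formula of Lam and Shimozono \cite[Section 2]{LS}, which extends to coweights a formula of Peterson and Lam \cite[Proposition 4.5]{Lam2}; see also \cite[Section 2]{BBPZ}. That formula is equivariant and holds in all types. Reaching $\ks R$ through it requires the extended affine nilHecke ring, the $j$-basis of Peterson's subalgebra, and Lam's theorem that this basis specializes to the $k$-Schur functions.

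Our proof needs neither the factorization theorem, nor alcove walks, nor the nilHecke ring. The difference between the proposed sum and $\ks R$ commutes with $\B$ and kills the empty core. Since $\B$ produces every core from the empty one, the difference kills all cores, and this forces it to be zero. So the action of the sum has to be computed on the empty core only.

Several ingredients have appeared before, although we prove all of them here. The relation in Lemma \ref{lem:commute}, with the reason for it, is \cite[Theorem 5.1]{BBTZ}. There it is an application of the expansion; our main observation is that it implies the expansion. The mechanism is the classical fact that a commutative algebra of operators with a cyclic vector is its own centralizer. Lemma \ref{lem:grass} is standard \cite{Lam0}, \cite[Lemma 4.2]{BBTZ}. Lemma \ref{lem:extend} is equivalent to \cite[Lemma 4.8]{BBTZ}, whose geometric proof we replace by one explicit window. Benson and Lim \cite{BL} use a window of the same form to show that $\A$ is prime, and they also identify the center of $\A$ with the span of orbit sums of translations.

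Section \ref{sec:defn} recalls the four formulas and Section \ref{sec:equiv} matches their terms. Section \ref{sec:proof} proves the main theorem; for the window formula it needs only Lemma \ref{lem:j} and Corollary \ref{cor:wR} from Section \ref{sec:equiv}. In Section \ref{sec:app} we deduce the factorization theorem.

\subsection{Affine permutations, cores and bounded partitions}

Fix $k\ge1$ and put $n=k+1$. We identify a subset of $\Z/n\Z$ with its preimage in $\Z$; its size always means the number of residues.

The following facts are in \cite[Section 8.3]{BB}. The affine symmetric group $W$ consists of the bijections $w:\Z\to\Z$ with $w(p+n)=w(p)+n$ and $\sum_{p=1}^n(w(p)-p)=0$. Such a bijection is determined by its \emph{window} $[w(1),\dots,w(n)]$. The Coxeter generator $s_i$, for $i\in\Z/n\Z$, exchanges $p$ and $p+1$ for every $p$ of residue $i$. An \emph{inversion} of $w$ is a pair $p<q$ with $w(p)>w(q)$, and the length $\len(w)$ counts inversions up to simultaneous translation by multiples of $n$. The set $W^0$ of minimal length representatives of $W/\langle s_1,\dots,s_k\rangle$ consists of the elements with increasing window.

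A product $wv$ reverses a pair $\{p,q\}$ when $v$ reverses $\{p,q\}$ or $w$ reverses $\{v(p),v(q)\}$, but not both. Hence
\begin{equation}\label{eq:add}
\len(wv)=\len(w)+\len(v)\iff\text{each inversion of $v$ is one of $wv$.}
\end{equation}
Let $\rho(p)=p+1$ and write $w^{(m)}=\rho^mw\rho^{-m}$, so that $s_i^{(m)}=s_{i+m}$.

Diagrams are drawn with row $1$ at the bottom. The cell $(a,b)$, in row $a$ and column $b$, has \emph{content} $b-a$ and \emph{residue} $b-a$ modulo $n$. An \emph{$n$-core} is a partition with no hook of length $n$. The group $W$ acts on $n$-cores: $s_i$ adds all addable cells of residue $i$ if there are any, and otherwise removes all removable cells of residue $i$. The $n$-cores are in bijection with $W^0$ by $w\mapsto w\emptyset$. They are also in bijection with the \emph{$k$-bounded} partitions, those with $\lambda_1\le k$: the core $\mathfrak c(\lambda)$ has $\lambda_a$ cells of hook length at most $k$ in row $a$ \cite{LM1}. We define $w_\lambda\in W^0$ by $w_\lambda\emptyset=\mathfrak c(\lambda)$.

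\subsection{$k$-Schur functions in the affine nilCoxeter algebra}

The affine nilCoxeter algebra $\A$ has the \emph{standard basis} $\{\uu(w):w\in W\}$ over $\Z$, with product
\[
\uu(w)\uu(v)=\begin{cases}\uu(wv)&\text{if }\len(wv)=\len(w)+\len(v),\\0&\text{otherwise.}\end{cases}
\]
We write $u_i=\uu(s_i)$ and $u_\lambda=\uu(w_\lambda)$.

A subset $D\subsetneq\Z/n\Z$ splits into maximal runs $\{a,a+1,\dots,b\}$ of consecutive residues. The \emph{cyclically decreasing} element $d_D$ is the product of the commuting factors $s_bs_{b-1}\cdots s_a$, one for each run. It has length $|D|$. Put
\[
u_D=\uu(d_D),\qquad \bfh_i=\sum_{|D|=i}u_D\quad(1\le i\le k).
\]
The $\bfh_i$ commute and freely generate a polynomial ring $\B\subseteq\A$ \cite[Proposition 8 and Corollary 14]{Lam0}. As in \cite{BBTZ}, the $k$-Schur functions are defined in this ring by the $k$-Pieri rule.

\begin{defn}[\cite{LM2,Lam0}]\label{def:kschur}
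The $k$-Schur functions $\ks\lambda$, for $k$-bounded $\lambda$, are the basis of $\B$ determined by $\ks\emptyset=1$ and
\[
\bfh_i\ks\lambda=\sum_\mu\ks\mu\qquad(1\le i\le k),
\]
where $\mu$ ranges over the $k$-bounded partitions such that $u_\mu=u_Du_\lambda$ for some $D$ of size $i$.
\end{defn}

No other property of $k$-Schur functions is assumed before Section \ref{sec:app}.

\section{The four formulas for a maximal rectangle}\label{sec:defn}

Fix $c,r\ge1$ with $c+r=n$, and let $R=(c^r)$. The definitions in this section are those of \cite[Section 2]{BBTZ}.

\subsection{Def.\ 1: Reading words}

For a skew shape $\theta$, let $V_\theta\in W$ be the product of the generators $s_{b-a}$ over the cells $(a,b)$ of $\theta$, with the rows taken from top to bottom and each row from right to left. For a partition $\nu\subseteq R$, let $(R,\nu)=(c^r,\nu_1,\nu_2,\dots)$.

\begin{defn}
$X_R=\sum_{\nu\subseteq R}\uu(V_{(R,\nu)/\nu})$.
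\end{defn}

\subsection{Def.\ 2: Pseudo-translations}

There is an action $\diamond$ of $W$ on $\mathbb R^n/\mathbb R(1,\dots,1)$ in which $s_i$ exchanges coordinates $i$ and $i+1$ for $1\le i\le k$, and $s_0\diamond y=(y_n+1,y_2,\dots,y_{n-1},y_1-1)$. The \emph{alcoves} are the closed regions cut out by the hyperplanes $y_i-y_j\in\Z$, and $W$ permutes them simply transitively. Let $A_\emptyset$ be the alcove $y_1\ge\dots\ge y_n\ge y_1-1$. For $\gamma\in\Z^n$, the set $A_\emptyset+\gamma$ is again an alcove, and the \emph{pseudo-translation} $z_\gamma\in W$ is defined by $z_\gamma^{-1}\diamond A_\emptyset=A_\emptyset+\gamma$.

\begin{defn}
$Y_R=\sum_\gamma\uu(z_\gamma)$, summed over the $\gamma\in\{0,1\}^n$ with exactly $c$ entries equal to $1$.
\end{defn}

\subsection{Def.\ 3: Cyclically decreasing factors}

For $D\subseteq\Z/n\Z$, write $D+m=\{i+m:i\in D\}$.

\begin{defn}
$Z_R=\sum_{|D|=c}u_Du_{D+1}\cdots u_{D+r-1}$.
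\end{defn}

\subsection{Def.\ 4: Windows}

Let $B\subset\Z/n\Z$ have size $c$ and indicator function $\chi_B$. Put
\begin{equation}\label{eq:j}
j_B(p)=p+c-n\chi_B(p)=\begin{cases}p-r&\text{if }p\in B,\\p+c&\text{if }p\notin B.\end{cases}
\end{equation}
This map adds $c$ to every residue and its displacements over a period sum to zero, so $j_B\in W$.

\begin{defn}
$W_R=\sum_{|B|=c}\uu(j_B)$.
\end{defn}

\section{Equivalence of the formulas}\label{sec:equiv}

We compare each formula with $W_R$. Let $C=\{1,\dots,c\}\subset\Z/n\Z$.

\begin{lemma}\label{lem:j}
Let $|B|=c$ and $w\in W$. Then
\begin{enumerate}
\item[(a)] $\len(j_B)=rc$;
\item[(b)] $j_B\in W^0$ if and only if $B=C$;
\item[(c)] $w^{(c)}j_B=j_{w(B)}\,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:j}, the inversions of $j_B$ are the pairs with $p\notin B$, $q\in B$ and $p<q<p+n$. There are $r$ choices of $p$ modulo $n$ and then $c$ choices of $q$, which gives (a). No such pair lies in $\{1,\dots,n\}$ exactly when $B=C$, which gives (b). Both sides of (c) send $p$ to $w(p)+c-n\chi_B(p)$.
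\end{proof}

Part (c) is the usual rule for conjugating a translation; compare \cite[Section 2.1]{BBPZ}.

\subsection{Equivalence of def.\ 3 and def.\ 4}

\begin{prop}\label{prop:Z}
For $|B|=c$ we have $j_B=d_{B-r}\cdots d_{B-2}d_{B-1}$. Hence $Z_R=W_R$.
\end{prop}

\begin{proof}
Let $d=d_{B-1}$. A maximal run $\{a+1,\dots,b\}$ of $B$ contributes to $d$ the factor $s_{b-1}\cdots s_a$, which lowers each member of the run by one and sends $a$ to $b$. So $\rho d$ fixes $B$ pointwise and sends each integer outside $B$ to the next integer outside $B$. There are $r$ of these in a period, so $(\rho d)^r$ adds $n$ to each of them. Therefore
\[
j_B=\rho^{-r}(\rho d)^r=d^{(1-r)}\cdots d^{(-1)}d=d_{B-r}\cdots d_{B-2}d_{B-1}.
\]
The lengths add by Lemma \ref{lem:j}(a), so $\uu(j_B)$ is the term of $Z_R$ with $D=B-r$.
\end{proof}

\begin{cor}\label{cor:wR}
$j_C=V_R=w_R$.
\end{cor}

\begin{proof}
Row $a$ of $R$ reads $d_{C-a}$, so $V_R=j_C$, and this lies in $W^0$. The addable cells of a partition inside $R$ have distinct contents in $[-r,c]$, while cells of $R$ have contents strictly between $-r$ and $c$. So an addable cell lying in $R$ is the only addable cell of its residue. The letters of $V_R$, applied from the right, thus build $R$ from $\emptyset$ one cell at a time. Finally $R=\mathfrak c(R)$, since its hooks have length at most $k$.
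\end{proof}

\subsection{Equivalence of def.\ 1 and def.\ 4}

Let $\nu'$ be the conjugate of $\nu$, and put $B_\nu=\{b-\nu'_b:1\le b\le c\}$. As $\nu$ ranges over the partitions inside $R$, the sequence $(b-\nu'_b)_{b=1}^c$ ranges over the strictly increasing sequences in $J=\{1-r,\dots,c\}$. Since $J$ is a complete system of residues, $\nu\mapsto B_\nu$ is a bijection onto the $c$-element subsets of $\Z/n\Z$. The two factorizations in the next proof are also used in \cite[Lemma 3.7]{BBTZ}.

\begin{prop}\label{prop:X}
For $\nu\subseteq R$ we have $V_{(R,\nu)/\nu}=j_{B_\nu}$. Hence $X_R=W_R$.
\end{prop}

\begin{proof}
If a cell of $R/\nu$ is read after a cell of $\nu$ in $V_R$, it lies strictly below and strictly to the right of that cell. Their contents then differ by at least $2$ and at most $n-2$, so their letters commute. Thus $V_R=V_{R/\nu}V_\nu$. The shape $(R,\nu)/\nu$ consists of $R/\nu$ and a copy of $\nu$ raised by $r$ rows, and raising by $r$ rows adds $c$ to residues. By Corollary \ref{cor:wR} and Lemma \ref{lem:j}(c),
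\[
V_{(R,\nu)/\nu}=V_\nu^{(c)}V_{R/\nu}=V_\nu^{(c)}j_CV_\nu^{-1}=j_{V_\nu(C)}.
\]
Now apply the rows of $V_\nu$ to $b\in\{1,\dots,c\}$, starting with row $1$. Within $J$, row $a$ moves only elements of $\{1-a,\dots,\nu_a-a+1\}$, and lowers all but the first of these by one. For $a\le\nu'_b$ it therefore sends $b-a+1$ to $b-a$. For $a>\nu'_b$ it fixes $b-\nu'_b$, which exceeds $\nu_a-a+1$. So $V_\nu(b)=b-\nu'_b$ and $V_\nu(C)=B_\nu$.
\end{proof}

\subsection{Equivalence of def.\ 2 and def.\ 4}

\begin{prop}\label{prop:Y}
For $|B|=c$ and $\gamma=(\chi_B(1),\dots,\chi_B(n))$ we have $z_\gamma=j_B$. Hence $Y_R=W_R$.
\end{prop}

\begin{proof}
Extend each $y\in\mathbb R^n$ to a sequence with $y_{p+n}=y_p-1$. Then $(w^{-1}\diamond y)_p=y_{w(p)}$, since this holds for the generators. The point $y_p=-p/n$ is interior to $A_\emptyset$, and \eqref{eq:j} gives $j_B^{-1}\diamond y=y+\gamma-\frac cn(1,\dots,1)$. The alcoves $j_B^{-1}\diamond A_\emptyset$ and $A_\emptyset+\gamma$ thus share an interior point, so they are equal.
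\end{proof}

\begin{eg}
Let $k=4$, $R=(2,2,2)$ and $\nu=(2,1)$. Then $B_\nu=\{-1,1\}$, which is $\{1,4\}$ modulo $5$. The four descriptions of the corresponding term are
\[
s_1s_3s_2s_4s_3s_0=z_{(1,0,0,1,0)}=d_{\{1,3\}}d_{\{2,4\}}d_{\{3,0\}}=[-2,4,5,1,7].
\]
\end{eg}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{lemma}\label{lem:commute}
$W_Ru_i=u_{i+c}W_R$ for all $i$. In particular, $W_R$ commutes with every element of $\B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:j}, $j_{s_i(B)}s_i=s_{i+c}j_B$ and $\len(j_{s_i(B)})=\len(j_B)$. So the lengths add in both products or in neither, and $\uu(j_{s_i(B)})u_i=u_{i+c}\uu(j_B)$. Summing over $B$ gives the relation. It follows that $W_Ru_D=u_{D+c}W_R$, and summing over $|D|=i$ gives $W_R\bfh_i=\bfh_iW_R$.
\end{proof}

Let $I$ be the span of the $\uu(v)$ with $v\notin W^0$. These $v$ are the elements with an inversion inside $\{1,\dots,n\}$, so $I$ is a left ideal by \eqref{eq:add}. We write $\equiv$ for congruence modulo $I$; it is preserved by left multiplication. The quotient $\A/I$ has the $u_\lambda$ as a basis. It is the module of cores of the introduction, with $1$ as the empty core.

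\begin{lemma}\label{lem:grass}
$\ks\lambda\equiv u_\lambda$ for every $k$-bounded partition $\lambda$.
\end{lemma}

\begin{proof}
Let $f:\B\to\A/I$ be the linear map with $f(\ks\lambda)=u_\lambda+I$. Definition \ref{def:kschur} says that $f(1)=1+I$ and that $f$ commutes with left multiplication by each $\bfh_i$. Hence $f(b)=bf(1)=b+I$ for all $b\in\B$.
\end{proof}

\begin{lemma}\label{lem:extend}
For every $w\in W$ there is $v\in W^0$ such that $wv\in W^0$ and $\len(wv)=\len(w)+\len(v)$.
\end{lemma}

\begin{proof}
The displacement $\delta(p)=w(p)-p$ depends only on $p$ modulo $n$. List $1,\dots,n$ as $a_1,\dots,a_n$ so that $\delta(a_1)\le\dots\le\delta(a_n)$, and set
\[
v(i)=a_i+n(2i-n-1)\qquad(1\le i\le n).
\]
These numbers increase, have distinct residues, and sum to $1+\dots+n$. So they form the window of an element $v\in W^0$. The numbers $wv(i)=v(i)+\delta(a_i)$ also increase, so $wv\in W^0$.

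Up to translation, an inversion of $v$ has the form $(i,\,j+mn)$ with $1\le i,j\le n$ and $m\ge0$. Then $v(i)>v(j)$, so $i>j$ and $\delta(a_i)\ge\delta(a_j)$. Therefore
\[
wv(i)=v(i)+\delta(a_i)>v(j+mn)+\delta(a_j)=wv(j+mn),
\]
and the lengths add by \eqref{eq:add}.
\end{proof}

\begin{thm}[Berg, Bergeron, Thomas, Zabrocki]\label{thm:main}
For every $k\ge1$ and every rectangle $R=(c^r)$ with $c,r\ge1$ and $c+r=k+1$,
\[
\ks R=X_R=Y_R=Z_R=W_R.
\]
\end{thm}

\begin{proof}
By Section \ref{sec:equiv}, it suffices to show that $x=W_R-\ks R$ is zero. Lemma \ref{lem:j}(b) and Corollary \ref{cor:wR} give $W_R\equiv u_R$, so $x\equiv0$ by Lemma \ref{lem:grass}. By Lemma \ref{lem:commute} and the commutativity of $\B$, the element $x$ commutes with $\B$. Hence, for every $k$-bounded $\lambda$,
\begin{equation}\label{eq:key}
x\,u_\lambda\equiv x\,\ks\lambda=\ks\lambda\,x\equiv0.
\end{equation}
Given $w\in W$, choose $v=w_\lambda$ as in Lemma \ref{lem:extend}. The coefficient of $\uu(w)$ in $x$ equals the coefficient of $\uu(wv)$ in $xu_\lambda$. Since $wv\in W^0$, this is zero by \eqref{eq:key}.
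\end{proof}

\begin{remark}
The argument applies to any $x\in I$ that commutes with $\B$. By Lemma \ref{lem:grass} we have $\A=\B\oplus I$, so $\B$ is its own centralizer in $\A$.
\end{remark}

\section{An application}\label{sec:app}

We close by deriving the theorem from which the proof in \cite{BBTZ} starts. For this we use the unitriangularity that underlies the construction of $k$-Schur functions in \cite{LM1,LM2}. Writing $\bfh_\lambda=\bfh_{\lambda_1}\bfh_{\lambda_2}\cdots$, it says that $\ks\lambda-\bfh_\lambda$ is a linear combination of the $\bfh_\mu$ with $\mu$ a $k$-bounded partition strictly dominating $\lambda$.

\begin{thm}[{Lapointe, Morse \cite[Theorem 40]{LM2}}]
For every $k$-bounded partition $\lambda$ we have $\ks R\ks\lambda=\ks{R\cup\lambda}$, where $R\cup\lambda$ has the parts of $R$ together with those of $\lambda$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemmas \ref{lem:commute} and \ref{lem:grass},
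\[
\ks R\ks\lambda\equiv W_R\,u_\lambda=\uu(w_\lambda^{(c)})\,W_R\equiv\uu(w_\lambda^{(c)})\,u_R.
\]
The right side is zero or a single standard basis element. The left side is a nonzero element of the polynomial ring $\B$, and $\B\cap I=0$. So the right side is $u_\mu$ for some $\mu$, and $\ks R\ks\lambda=\ks\mu$.

In the lexicographic monomial order with $\bfh_k>\dots>\bfh_1$, unitriangularity makes $\bfh_\nu$ the least monomial of $\ks\nu$. Comparing least monomials gives $\bfh_R\bfh_\lambda=\bfh_\mu$, that is, $\mu=R\cup\lambda$.
\end{proof}

\end{document}
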